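\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tT}{\tilde T}

\begin{document}

\title{Heavy Tailed Last Passage Percolation with a Defect\\ and a Phase Transition in the Slow Bond Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Sidoravicius and Sly proved that in two exactly solvable models of last passage percolation every defect line, however weak, changes the time constant. We ask whether this persists for general i.i.d.\ weights, and find a boundary at the fifth moment.

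For Poissonian last passage percolation with quadratic cost and weights of tail index $\alpha$, we show that a weak defect line leaves the time constant unchanged for every $2<\alpha<5$. The critical strength of a defect of width $W$ is $W^{(5-\alpha)/(\alpha+1)+o(1)}$ in this range, and at most $W^{o(1)}$ for $\alpha\geq5$. We also establish the transition on $\Z^2$, with no assumption on the limit shape: in the totally asymmetric exclusion process with i.i.d.\ waiting times of tail index $2<\alpha<5/2$, a weak slow bond does not change the current.
\end{abstract}

\section{Introduction}

A weak obstruction placed in a fluctuating medium may show up in the law of large numbers, or it may be washed out by the fluctuations. If weak obstructions are washed out and strong ones are not, the system has a \emph{dynamic phase transition}. Basu, Sidoravicius and Sly \cite{BSS} proved that there is no such transition in Ulam's problem with a reinforced diagonal, nor in the totally asymmetric simple exclusion process (TASEP) with a slow bond. Their proof starts from exact formulas, and it leaves open whether the conclusion is a general feature of planar last passage percolation with i.i.d.\ weights. We show that it is not, and we identify the property of the weights that is responsible.

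Throughout, $\alpha>2$ and $\nu$ is a probability measure on $[1,\infty)$ with a density $f$ such that
\begin{equation}\label{e:law}
C^{-1}\omega^{-\alpha-1}\leq f(\omega)\leq C\omega^{-\alpha-1}\qquad(\omega\geq1).
\end{equation}
In particular the weights have finite variance.

\medskip
\noindent{\bf Poissonian last passage percolation.}
Let $\Pi$ be a rate one Poisson process on $\R^2$ whose points $z$ carry independent weights $\omega_z$ of law $\nu$. The first coordinate is time. A path from $p=(s,x)$ to $q=(s',x')$ is a piecewise linear function $\gamma:[s,s']\to\R$ with these end values. It \emph{collects} the points on its graph with times in $(s,s')$, and its \emph{value} is
\[
\sum_{z\text{ collected}}\omega_z-\int_s^{s'}\dot\gamma^2 .
\]
Let $T(p,q)$ be the largest value and put $T_t=T((0,0),(t,0))$. This is the model of Bakhtin, Cator and Khanin \cite{BCK}, here with heavy tailed weights.

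A defect of strength $\lambda$ and width $W\geq0$ is an independent Poisson process $\Sigma$. Its points arrive at rate $\lambda$ in time, have positions uniform in $[-W,W]$, and have weights uniform in $[1,2]$. The case $W=0$ is a defect line. Let $T_t^\lambda$ be the passage time in $\Pi_\lambda=\Pi\cup\Sigma$. By superadditivity and Lemma \ref{l:apriori}, the limits
\[
\mu=\lim_{t\to\infty}\frac{\E T_t}{t},\qquad \mu(\lambda,W)=\lim_{t\to\infty}\frac{\E T^\lambda_t}{t}
\]
exist and are finite. Define the critical strength $\lambda_c(W)=\sup\{\lambda:\mu(\lambda,W)=\mu\}$.

\begin{maintheorem}\label{t:line}
If $2<\alpha<5$ then $0<\lambda_c(0)<\infty$. More precisely, for every $\theta>\frac{\alpha-2}{2\alpha-1}$ there are $\lambda_0>0$ and $C$ such that a defect line of strength $\lambda\leq\lambda_0$ satisfies $\E[T_t^\lambda-T_t]\leq Ct^\theta$ for all $t\geq1$.
\end{maintheorem}

The second result gives the order of the critical strength for wide defects. It shows that the number five is not an artifact of the proof.

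\begin{maintheorem}\label{t:strip}
As $W\to\infty$,
\[
\lambda_c(W)=W^{\frac{5-\alpha}{\alpha+1}+o(1)}\quad\text{if }2<\alpha<5,
\qquad\qquad
\lambda_c(W)\leq W^{o(1)}\quad\text{if }\alpha\geq5 .
\]
\end{maintheorem}

\noindent{\bf The slow bond problem with general waiting times.}
Give the vertices $v\in\Z^2$ independent weights $\omega_v$ of law $\nu$, and let $L_n$ be the largest weight of an up-right path from $(0,0)$ to $(n,n)$. This describes a TASEP with step initial condition in which particle $i$ makes its $j$-th jump a time $\omega_{(i,j)}$ after that jump becomes possible. The diagonal vertices correspond to jumps across one fixed bond, and the current through this bond is the reciprocal of $\lim L_n/n$.

We slow the bond by adding $\sigma_i$ to $\omega_{(i,i)}$. The $\sigma_i$ are i.i.d., independent of $\omega$, take values in $[0,1]$ and have mean $\lambda$. For instance, every crossing may be delayed by exactly $\lambda$. Let $L_n^\lambda$ be the new passage time.

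\begin{maintheorem}\label{t:lattice}
If $2<\alpha<5/2$, there is $\lambda_0>0$ such that for all $\lambda\leq\lambda_0$,
\[
\lim_{n\to\infty}\frac{\E L_n^\lambda}{n}=\lim_{n\to\infty}\frac{\E L_n}{n}.
\]
\end{maintheorem}

A long enough delay certainly lowers the current. So for these waiting times the slow bond problem has the opposite answer to the exponential case.

Two things that one would like to know are not proved here. We expect that $\lambda_c(0)=0$ for $\alpha\geq5$, but in that range we obtain only the bound in Theorem \ref{t:strip}. We also expect Theorem \ref{t:lattice} to hold for all $\alpha<5$.

\subsection{Background}

The slow bond problem is due to Janowsky and Lebowitz \cite{JL}. After its solution in \cite{BSS}, the invariant measures were studied in \cite{BSaS}, and Sarkar, Sly and Zhang \cite{SSZ} showed that the loss of current vanishes faster than any power of the strength. These works concern exactly solvable bulk models. For directed polymers with exponential moments, Alexander and Y{\i}ld{\i}r{\i}m \cite{AY} gave an upper bound on the critical strength. Ahlberg, Damron and Sidoravicius \cite{ADS} raised the columnar defect question in first passage percolation, and noted that no satisfactory theory explains which models feel every weak defect.

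Positive thresholds are known in some planar models of a different kind, such as the symmetrized models of Baik and Rains \cite{BR} and randomized polynuclear growth \cite{BSV}. We know of no published example in full-plane last passage percolation with i.i.d.\ weights.

\subsection{Predicted exponents and the fifth moment}

Suppose passage times fluctuate on scale $t^\chi$ and geodesics wander on scale $t^\xi$. A weak defect line then contributes about $\lambda t^{1-\xi}$ to first order, and it should be washed out when $1-\xi<\chi$. This criterion comes from the physics literature on flux lines \cite{BK,HN}. The KPZ values $\chi=1/3$ and $\xi=2/3$ are exactly marginal, which is why \cite{BSS} has to accumulate gains over many scales.

For heavy tails, the Flory argument of Zhang \cite{Z}, as applied to directed polymers in \cite{BBP,GLBR}, predicts $\chi=1/\kappa_*$ and $\xi=(1+\chi)/2$, where
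\begin{equation}\label{e:exps}
\kappa_*=\min\Big\{\frac{2\alpha-1}{3},\,3\Big\}.
\end{equation}
From now on $\chi$ and $\xi$ denote these numbers. If $2<\alpha<5$ then
\begin{equation}\label{e:rel}
1-\xi=\frac{\alpha-2}{2\alpha-1}<\frac{3}{2\alpha-1}=\chi,\qquad \alpha\chi=1+\xi .
\end{equation}
Rigorous work on these exponents includes the infinite variance regime \cite{HM,AL} and the high temperature regime \cite{DZ}. We prove the estimates that we need from scratch.

\subsection{Outline of the proof}

Let $N(I)$ be the largest amount of defect that a geodesic collects during the time interval $I$. We show by induction on $t$ that the median of $N[0,t]$ is at most $t^\theta$, where $1-\xi<\theta<\chi$. Subadditivity turns a bound on the median into an exponential tail, so nothing stronger has to be propagated.

The main step shows that the defect changes the probability that a geodesic visits a given point $v$ by at most a small power of $t$. Within time $r$ of $v$ the defect is worth about $r^\theta$. The geodesic meets points of weight $r^\theta$ within time about $r^{\theta/\chi}$ of $v$, which is much less than $r$. Raising the weights of two such points by a bounded factor costs only a bounded factor in probability, and it holds the geodesic in place. We may then delete the defect outside the smaller window. After boundedly many steps the defect is essentially gone, and translation invariance bounds the number of visits to it.

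This argument needs to know that geodesics meet heavy points as often as predicted, which follows from an upper bound on fluctuations. We prove that bound by a second induction, on the exponent. An integration by parts bounds the variance of an increment of the passage time by the time during which two geodesics are close but distinct. Raising two weights converts such an encounter into the branching of the two geodesics, and they branch only once.

Several ingredients have precedents. Averaging over the position of the defect is taken from \cite{BSS}. Local modification of weights to force geodesics is a standard device, see \cite{LN}. The integration by parts was suggested by the Gaussian computations of Gu and Quastel \cite{GQ} for the KPZ equation. The passage from increments to the variance, through two distant independent copies, is as in Chatterjee \cite{Ch}. Lemma \ref{l:apriori} is a first moment bound of the type used in \cite{BT}.

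\medskip
\noindent{\bf Organisation of the paper.}
Section \ref{s:prelim} fixes notation and states two estimates for the unperturbed model. Assuming them, \S\ref{s:remove} removes the defect and \S\ref{s:finish} proves Theorems \ref{t:line} and \ref{t:strip}. The two estimates are proved in \S\S\ref{s:conseq}--\ref{s:improve}. Section \ref{s:lattice} treats the lattice.

\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Paths, gaps and truncation}

Write $u=(s_u,x_u)$ and $B(R)=[-R,R]^2$. Put
\[
Q(p,q)=\frac{(x_q-x_p)^2}{s_q-s_p},\qquad \tT(p,q)=T(p,q)+Q(p,q)\geq0 .
\]
The \emph{chord} of a path is the segment joining its ends, and its \emph{excess energy} is $\int\dot\gamma^2-Q(p,q)$. A path of duration $t$ that deviates by $R$ from its chord has excess energy at least $4R^2/t$. The shears $(s,x)\mapsto(s,x+bs)$ preserve excess energy and the law of $\Pi$. Hence $\tT(p,q)$ has the law of $T_{s_q-s_p}$.

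A \emph{geodesic} is a path of largest value. It is the broken line through the points it collects. Since the weights have densities, geodesics between fixed points, or between points of the process, are almost surely unique. The \emph{gap} of $u$ is
\[
g_{p,q}(u)=T(p,q)-T(p,u)-\omega_u-T(u,q)\geq0,
\]
where $\omega_u=0$ if $u\notin\Pi$. Inserting a new point of weight $m$ at $u$ raises $T(p,q)$ by $(m-g_{p,q}(u))^+$.

Two paths that cross can exchange their final portions. So if $p,p'$ are at one time and $q,q'$ are at a later time, with $x_p\leq x_{p'}$ and $x_q\leq x_{q'}$, then
\begin{equation}\label{e:quad}
T(p,q')+T(p',q)\leq T(p,q)+T(p',q').
\end{equation}

Let $\Pi^w$ consist of the points of weight at most $w$. A superscript $w$ indicates that a quantity is computed in $\Pi^w$. We use Mecke's formula $\E\sum_{z\in\Pi}F(z,\Pi)=\int\E F(z,\Pi\cup\{z\})\,dz\,\nu(d\omega_z)$ and its version for tuples of points. By \eqref{e:law},
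\begin{equation}\label{e:ratio}
f(\omega)\leq Cf(\omega+h)\qquad\text{if }\omega\geq m\geq1\text{ and }0\leq h\leq6m .
\end{equation}

Events indexed by a large parameter $w$ hold \emph{with overwhelming probability} (w.o.p.) if, for every $K$, they fail with probability at most $C_Kw^{-K}$. This notion is unchanged if $w$ is replaced by a positive power of $w$. Constants $c,C$ may depend on $\nu$ and on the exponents that have been fixed.

\subsection{A first moment bound}

Let $X_t$ be defined like $T_t$, with the cost $\frac12\int\dot\gamma^2$ in place of $\int\dot\gamma^2$. A geodesic for $T_t$ has nonnegative value. Therefore its energy, its total weight and its number of points are all at most $2X_t$.

\begin{lemma}\label{l:apriori}
We have $\E X_t\leq Ct$, and $\P(X_t^w\geq Ct+4wr)\leq C\log(2w)e^{-r}$ for $w\geq1$, $r\geq0$. The same holds for any Poisson environment whose intensity is at most a constant multiple of that of $\Pi$.
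\end{lemma}

\begin{proof}
For $k\geq0$ put $m=2^{k+1}$ and $\epsilon_k=\frac14(k+1)^{-2}$. Let $X_{t,k}$ be the passage time with cost $\epsilon_k\int\dot\gamma^2$ that uses only the weights in $[m/2,m)$. These have intensity $\rho\leq Cm^{-\alpha}$. Since $\sum\epsilon_k\leq\frac12$, we have $X_t\leq\sum_kX_{t,k}$.

Bound $e^{X_{t,k}/m}$ by the sum over all chains of points, drop the cost of the last leg, and integrate over positions. For any $b>0$ this gives
\[
\E e^{X_{t,k}/m}\leq e^{bt}\sum_{n\geq0}\Big(e\rho\int_0^\infty\sqrt{\pi ms/\epsilon_k}\,e^{-bs}\,ds\Big)^n .
\]
The right side is at most $2e^{bt}$ for $b=b_k=C(m^{1-2\alpha}/\epsilon_k)^{1/3}$. As $\alpha>2$, the sum $\sum_k2^{k+1}b_k$ is finite. Jensen's inequality and superadditivity in $t$ give $\E X_{t,k}\leq mb_kt$. Markov's inequality gives $\P(X_{t,k}\geq mb_kt+mr)\leq2e^{-r}$. Sum over all $k$ for the first claim, and over $2^k\leq w$ for the second.
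\end{proof}

\subsection{Two estimates for the unperturbed model}

The first estimate says that, up to a small power, fluctuations do not exceed the predicted size.

\begin{theorem}\label{t:conc}
Let $\alpha>2$, $0<\kappa<\kappa_*$, $\eta>0$ and $D\geq1$. W.o.p.\ as $w\to\infty$, all $p,q\in B(w^D)$ with $0<s_q-s_p\leq w^\kappa$ satisfy
\[
|\tT^w(p,q)-\mu(s_q-s_p)|\leq w^{1+\eta},
\]
and their geodesics in $\Pi^w$ stay within $w^{(1+\kappa)/2+\eta}$ of the chord.
\end{theorem}

The second says that a long path cannot afford to ignore the heavy points.

\begin{theorem}\label{t:heavy}
Let $2<\alpha<5$, $0<\chi'<\chi$ and $D\geq1$. W.o.p.\ as $m\to\infty$, all $p,q\in B(m^D)$ with $s_q-s_p\geq m^{1/\chi'}$ satisfy $T(p,q)>T^m(p,q)+m$.
\end{theorem}

\section{Removing the Defect}\label{s:remove}

In this section $2<\alpha<5$.

\subsection{The amount of defect on a geodesic}

For a time interval $I$, consider the geodesics of $\Pi_\lambda$ that join two points of $\Sigma$ with times in $I$. The two points may coincide. Let $N(I)$ be the largest total weight of points of $\Sigma$ on such a geodesic, ends included.

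Subpaths of geodesics are geodesics. So every geodesic of $\Pi_\lambda$ collects defect weight at most $N(I)$ during $I$. In particular
\begin{equation}\label{e:gain}
0\leq T_t^\lambda-T_t\leq N[0,t],
\end{equation}
and $N(I\cup J)\leq N(I)+N(J)$ for adjacent intervals. Moreover $N(I)$ depends only on the environment during $I$, and $s\mapsto N[0,s]$ increases by jumps of size at most $2$.

\begin{lemma}\label{l:tail}
If $\P(N[0,r]>n)\leq\frac12$, then $\P(N[0,r]>k(n+2))\leq2^{-k}$ for all integers $k\geq1$.
\end{lemma}

\begin{proof}
Let $S_0=0$, and let $S_{j+1}$ be the first time $s$ at which $N(S_j,s]>n$. These are stopping times, and $N(S_j,S_{j+1}]\leq n+2$. If $N[0,r]>k(n+2)$, subadditivity forces $S_k\leq r$. By the strong Markov property the increments $S_{j+1}-S_j$ are independent, and each is at most $r$ with probability at most $\frac12$.
\end{proof}

\subsection{Choice of parameters}

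Fix $\theta\in(1-\xi,\chi)$ and $\epsilon>0$. The statement to be proved by induction is
\begin{equation}\tag{I$_r$}
\P(N[0,r]>r^\theta)\leq\tfrac12 .
\end{equation}
We choose further exponents in this order.
\begin{enumerate}
\item $\eta>0$ satisfies $(5\alpha+1)\eta<\epsilon$ and $\theta<\chi-2\eta$.
\item $\theta_1$ and $\chi'$ satisfy $\theta<\theta_1<\chi'<\chi$ and $\chi'\geq(\chi-2\eta)/(1-\eta)$.
\item $\eta'=\eta\theta_1/\chi'$.
\end{enumerate}
For the rest of this section we assume that $t$ is large and that
\begin{equation}\label{e:hyp}
W\leq t^\xi,\qquad\text{(I$_r$) holds for all }t^{\eta'}\leq r\leq t/2 .
\end{equation}
No constant will depend on $\lambda$ or $W$.

Cover $[0,t]$ by intervals of length $\min(r,t/2)$, and apply Lemma \ref{l:tail} with $k=\lceil\log^2t\rceil$. This shows that for each $r\in[t^{\eta'},t]$, w.o.p.,
\begin{equation}\label{e:Nbound}
N(I)\leq r^\theta\log^3t\quad\text{for all intervals }I\subset[0,t]\text{ of length at most }r .
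\end{equation}

\subsection{The defect hardly attracts the geodesic}

\begin{proposition}\label{p:remove}
Let $p,v,q$ be deterministic, with $0\leq s_p<s_v<s_q\leq t$ and $|x_v|\leq W$. Insert an extra defect point at $v$, with an independent uniform weight in $[1,2]$. Let $P(p,q,v)$ be the probability that the geodesic from $p$ to $q$ in $\Pi_\lambda\cup\{v\}$ collects $v$. Then
\[
P(p,q,v)\leq C\,\P\big(g_{p,q}(v)\leq t^\eta\big)+Ct^{-20},
\]
where the gap is computed in $\Pi$.
\end{proposition}

\begin{proof}
Put $r_0=t$, $m_k=r_k^{\theta_1}$ and $r_{k+1}=m_k^{1/\chi'}$. Let $K$ be the first index with $r_K\leq t^\eta$. Then $K$ does not depend on $t$, and $r_K\geq t^{\eta'}$.

Let $\Omega_k$ consist of $\Pi$, the point $v$, and the points of $\Sigma$ within time $r_k$ of $v$. Let $E_k$ be the event that the geodesic from $p$ to $q$ in $\Omega_k$ collects $v$. Thus $P(p,q,v)=\P(E_0)$. Let $G$ be the event that, for all $k\leq K$, the bound \eqref{e:Nbound} holds with $r=r_k$, and the conclusion of Theorem \ref{t:heavy} holds with $m=m_k$ in a box containing $[0,t]\times[-W,W]$. Then $G$ holds w.o.p. We claim that
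\begin{equation}\label{e:step}
\P(E_k\cap G)\leq C\,\P(E_{k+1})\qquad(k<K).
\end{equation}

Suppose $E_k\cap G$ occurs. Write $m=m_k$, and let $\gamma$ be the geodesic in $\Omega_k$. Applying \eqref{e:Nbound} on each side of $v$, we see that $\gamma$ collects defect weight at most $2r_k^\theta\log^3t+2\leq m$. Let $z^-$ be the last point of weight greater than $m$ that $\gamma$ collects before $v$, or $z^-=p$ if there is none. Define $z^+$ in the same way after $v$.

Between $z^-$ and $z^+$, the path $\gamma$ collects no defect point at time distance more than $r_{k+1}$ from $v$. Indeed, suppose $u$ were such a point, say after $v$. The part of $\gamma$ from $v$ to $u$ would have value at most $T^m(v,u)+m<T(v,u)$, so it would not be a geodesic.

Let $j\leq2$ be the number of points among $z^\pm$ that are not $p$ or $q$. Raise each of their weights by $2m$, and delete the defect points at time distance more than $r_{k+1}$ from $v$. If $V$ was the value of $\gamma$, its new value is at least $V+2mj-m$. A path that misses one of the raised points has new value at most $V+2m(j-1)$. So the new geodesic passes through $z^-$ and $z^+$. Between these points the value of $\gamma$ is unchanged and no value has increased, so the new geodesic agrees with $\gamma$ there.

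Thus the new environment satisfies $E_{k+1}$. It also determines $z^\pm$, as the nearest points to $v$ on its geodesic that have weight greater than $m$. Now treat separately the four cases according to which of $z^\pm$ are endpoints. In each case, write the probability by Mecke's formula as an integral over the raised points, and shift their weights by $2m$ using \eqref{e:ratio}. This proves \eqref{e:step}.

On $E_K\cap G$, the geodesic in $\Omega_K$ has value at least $T(p,q)$, passes through $v$, and collects defect weight at most $m_K\leq t^\eta$. Hence $g_{p,q}(v)\leq t^\eta$. Iterating \eqref{e:step} finishes the proof.
\end{proof}

The right side of this bound is small on average over $v$.

\begin{lemma}\label{l:area}
If $s_q-s_p\leq t$ and $b\geq1$, the expected area of $\{u:g_{p,q}(u)\leq b\}$ is at most $Cb^\alpha t$.
\end{lemma}

\begin{proof}
A point of weight greater than $b$ inserted in this set is collected by the geodesic. By Mecke's formula, the expected area times $\nu(b,\infty)$ is at most the expected number of points on the geodesic. That is at most $Ct$ by Lemma \ref{l:apriori}.
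\end{proof}

\subsection{Geodesics do not stray far}

\begin{lemma}\label{l:wander}
Let $Y=t^{\xi+\eta}$. With probability tending to one, every geodesic of $\Pi_\lambda$ between points of $[0,t]\times[-W,W]$ stays in $\{|x|\leq Y\}$.
\end{lemma}

\begin{proof}
For $j\geq0$ let $R=2^jY$ and $w=2^jt^{\chi+\eta}$. By \eqref{e:rel}, the probability that $[0,t]\times[-2R,2R]$ contains a point heavier than $w$ is at most $C(2^jt^\eta)^{1-\alpha}$. The sum over $j$ tends to zero.

We may therefore assume that there is no such point for any $j$, and that $N[0,t]\leq t^\chi$. We may also assume that Theorem \ref{t:conc} applies at each of these levels $w$, with $\kappa=1/(\chi+\eta)$ and error $w^{1+\eta/2}$. Note that $t\leq w^\kappa$.

Suppose a geodesic from $u$ to $u'$ has $\max|\gamma|\in(R,2R]$, attained at $z$. Then $z$ is at distance at least $R/2$ from the chord. The value of the geodesic is at most
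\[
T^w(u,z)+w+T^w(z,u')+N[0,t]\leq T^w(u,u')+5w^{1+\eta/2}-R^2/t .
\]
Since $R^2/t=4^jt^{\chi+2\eta}$ is much larger than $w^{1+\eta/2}$, this is less than $T^w(u,u')$, a contradiction.
\end{proof}

\section{Combining the Scales}\label{s:finish}

\subsection{The induction step}

\begin{proposition}\label{p:induct}
Let $2<\alpha<5$. There is $t_0=t_0(\nu,\theta,\epsilon)$ such that {\rm(I$_t$)} holds whenever $t\geq t_0$, \eqref{e:hyp} holds, and $\lambda\leq t^{\theta+\xi-1-\epsilon}$.
\end{proposition}

\begin{proof}
Put $m=t^{\chi-2\eta}$ and $r=t^{1-\eta}$, so that $m^{1/\chi'}\leq r$. Call a point \emph{heavy} if its weight exceeds $m$. For each pair $A,A'$ of heavy points in $[0,t]\times[-Y,Y]$, count the defect points collected by the geodesic of $\Pi_\lambda$ from $A$ to $A'$. Let $\mathcal S$ be the sum of these counts.

With probability tending to one, we have $N[0,t]\leq m$, and the conclusions of \eqref{e:Nbound}, Lemma \ref{l:wander} and Theorem \ref{t:heavy} hold. Then a geodesic between two defect points that are at least $r$ apart in time must collect a heavy point. Otherwise its value would be at most $T^m+m<T$.

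Take a geodesic attaining $N[0,t]$. Its defect points before its first heavy point lie in an interval of length $r$, and so do those after its last heavy point. If it has no heavy point, all its defect points lie in one such interval. Therefore
\begin{equation}\label{e:split}
N[0,t]\leq2r^\theta\log^3t+2\mathcal S .
\end{equation}

By Mecke's formula,
\[
\E\mathcal S=\lambda\,\nu(m,\infty)^2\int dp\,dq\int P(p,q,v)\,ds_v,
\]
averaged over $x_v$ uniform in $[-W,W]$. Apply Proposition \ref{p:remove}. The term $t^{-20}$ contributes $o(1)$. For the main term, fix $x_v$, $s_p$, $s_q$ and $x_q-x_p$, and integrate over $s_v$ and $x_p\in\R$. By translation invariance, the result is the expected area in Lemma \ref{l:area} with $b=t^\eta$. The remaining variables $s_p,s_q,x_q-x_p$ range over a set of measure at most $4t^2Y$. Using \eqref{e:rel},
\[
\E\mathcal S\leq C\lambda\,m^{-2\alpha}\,t^2Y\,t^{1+\alpha\eta}+o(1)=C\lambda\,t^{1-\xi+(5\alpha+1)\eta}+o(1)=o(t^\theta).
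\]
Markov's inequality and \eqref{e:split} now give (I$_t$).
\end{proof}

\subsection{Proof of Theorem \ref{t:line}}

We may assume $\theta<\chi$. Take $\epsilon=\theta+\xi-1$ and $\lambda_0=1/(2t_0)$, with $t_0\geq1$. For $\lambda\leq\lambda_0$, with probability at least $\frac12$ there is no defect point in the time interval $[0,t_0]$. So (I$_t$) holds for $1\leq t\leq t_0$. By Proposition \ref{p:induct} it holds for all $t\geq1$.

Lemma \ref{l:tail} and \eqref{e:gain} give $\E[T_t^\lambda-T_t]\leq Ct^\theta$, and hence $\lambda_c(0)\geq\lambda_0$. The path along the defect line shows that $\mu(\lambda,0)\geq\lambda$, so $\lambda_c(0)\leq\mu$. \qed

\subsection{Proof of Theorem \ref{t:strip}}

Let $\zeta=(\chi+\xi-1)/\xi$. This equals $(5-\alpha)/(\alpha+1)$ for $\alpha<5$, and $0$ for $\alpha\geq5$. Write $\rho=\lambda/2W$ for the intensity of the defect inside its strip.

\medskip
\noindent{\bf Upper bound.} Let $\alpha>2$ and $\lambda=W^{\zeta+\epsilon}$, where $0<\epsilon<1-\zeta$. For a small $\eta>0$, define $t$ by $t^{\xi+2\eta}=W/2$, and put $w=t^{\chi+\eta}$. By Theorem \ref{t:conc} and Lemma \ref{l:apriori}, w.o.p.\ the geodesic for $T^w_t$ has value at least $\mu t-t^{\chi+3\eta}$, stays in $\{|x|\leq W/2\}$, and has at most $Ct$ legs.

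On this event there are $ct$ disjoint time intervals of length $c$ on each of which the geodesic is straight. For each interval, the points that can be reached by a detour within that interval, at a cost of at most $\frac12$, form a subset of the strip of area at least $c$. This subset contains a defect point with probability at least $c\rho$, and taking the detour then gains at least $\frac12$. Hence
\[
\E T_t^\lambda\geq\mu t-t^{\chi+3\eta}+c\rho t-1 .
\]
We have $\rho t\geq cW^\epsilon t^{\chi-2\eta}$. So if $\eta$ is small and $W$ is large, then $\E T_t^\lambda>\mu t$. By superadditivity $\mu(\lambda,W)>\mu$.

\medskip
\noindent{\bf Lower bound.} Let $2<\alpha<5$. To start the induction we need a bound on $N$ at the scales on which the defect looks homogeneous. Put $t_1=W^{1/\xi}\leq W^{3/2}$.

\begin{lemma}\label{l:base}
Let $\eta_1>0$ and $\rho\leq1$. With probability tending to one as $W\to\infty$, we have $N[0,r]\leq C\rho rW^{2\eta_1}+C\log^2W$ for all $1\leq r\leq t_1$.
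\end{lemma}

\begin{proof}
Lemma \ref{l:apriori} applies to $\Pi_\lambda$. Consider the geodesics of $\Pi_\lambda$ that join two of its points in $[0,t_1]\times[-W,W]$. The expected number of such pairs is at most $CW^5$. By Markov's inequality, with probability tending to one, all these geodesics have total weight at most $W^{10}$ and stay in $B(W^{10})$.

Let $w_j=W^{2^j\eta_1}$, and let $J$ be the first index with $w_J\geq W^{10}$. Take two points of $\Pi_\lambda\cap B(W^{10})$ at time distance at most $1$, and an index $j\leq J$. By Lemma \ref{l:apriori} and Mecke's formula, w.o.p.\ for all such choices, the geodesic between the two points in $\Pi_\lambda$ truncated at $w_j$ has total weight at most $w_j^{3/2}$. It then stays within $w_j^{3/4}$ of its chord. For $j\geq1$, this tube contains on average at most $Cw_{j-1}^{3/2-\alpha}\leq1$ points heavier than $w_{j-1}$. So w.o.p.\ it contains at most $\log^2W$ of them.

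Now cut a geodesic at its points heavier than $w_{J-1}$, then at its points heavier than $w_{J-2}$, and so on. This shows that it has at most $(\log^2W+2)^J(w_0^{3/2}+2)\leq W^{2\eta_1}$ points in each unit time interval.

Finally, condition on the positions and weights of the points of $\Pi_\lambda$, without revealing which of them belong to $\Sigma$. This determines the geodesics. The points then belong to $\Sigma$ independently, each with probability at most $C\rho$, by \eqref{e:law}. A Chernoff bound and a union bound finish the proof.
\end{proof}

Let $\lambda=W^{\zeta-\epsilon_1}$ with $0<\epsilon_1<\zeta$. Put $\epsilon=\xi\epsilon_1/2$ and $\theta=\chi-\epsilon$, so that $1-\xi<\theta<\chi$. Then $\lambda=t_1^{\theta+\xi-1-\epsilon}$, and this exponent is positive. Also $\rho r\leq r^\theta t_1^{-\epsilon}$ for $r\leq t_1$.

By Lemma \ref{l:base} with $\eta_1$ small, (I$_r$) holds for $t_1^{\eta'}\leq r\leq t_1$ once $W$ is large. Proposition \ref{p:induct} extends it to all $r\geq t_1$. As before, this gives $\mu(\lambda,W)=\mu$. \qed

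\medskip
\noindent{\bf It remains to prove Theorems \ref{t:conc} and \ref{t:heavy}. This occupies the next three sections, in which $\alpha>2$ is arbitrary and there is no defect.}

\section{Consequences of a Concentration Bound}\label{s:conseq}

For $1\leq\kappa<\kappa_*$, let (P$_\kappa$) be the following statement.
\begin{quote}
There are constants $c_w\in[0,\mu]$ such that, for every $\eta>0$, we have $|T_t^w-c_wt|\leq w^{1+\eta}$ w.o.p., uniformly in $0<t\leq w^\kappa$.
\end{quote}
By Lemma \ref{l:apriori}, (P$_1$) holds with $c_w=0$. We shall show that (P$_\kappa$) improves itself. First we make it uniform in the endpoints.

\begin{lemma}\label{l:unif}
Assume {\rm(P$_\kappa$)}, and let $D\geq1$ and $\eta>0$. W.o.p., the following hold for all $p,q\in B(w^D)$.
\begin{enumerate}
\item[(i)] Every path from $p$ to $q$ with value at least $T^w(p,q)-w$ in $\Pi^w$ stays in $B(w^{4D})$.
\item[(ii)] If $s_q-s_p\leq w^\kappa$, then $|\tT^w(p,q)-c_w(s_q-s_p)|\leq w^{1+\eta}$.
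\item[(iii)] If $s_q-s_p\leq w^\kappa$, then every $u$ with $g^w_{p,q}(u)\leq w$ is within $w^{(1+\kappa)/2+\eta}$ of the chord.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) W.o.p., for all $R\geq w^D$, the rectangle $[-w^D,w^D]\times[-2R,2R]$ contains at most $CRw^D$ points. A path whose largest deviation from its chord is $R\geq w^D$ then collects weight at most $CRw^{D+1}$. Its excess energy is at least $2R^2/w^D$. For a path as in (i) this forces $R\leq Cw^{2D+1}$.

(ii) Use (P$_\kappa$) with $\eta/2$. By a union bound and Mecke's formula, its bound holds w.o.p.\ for all pairs of duration at most $w^\kappa$ taken from $\Z^2\cap B(w^{4D})$ or from $\Pi\cap B(w^{4D})$.

If the geodesic from $p$ to $q$ collects at most one point, then $\tT^w(p,q)\leq w$. Otherwise let $z,z'$ be its first and last points. Then $\tT^w(p,q)\leq2w+\tT^w(z,z')$, which gives the upper bound.

The lower bound is trivial if $s_q-s_p\leq5$. Otherwise choose $p',q'\in\Z^2$ within distance $1$ of the chord, at time distance between $1$ and $2$ from $p$ and $q$ respectively. The broken line $p,p',q',q$ has excess energy at most $6$. So $\tT^w(p,q)\geq\tT^w(p',q')-6$.

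(iii) Let $R$ be the distance from $u$ to the chord. By (i), and by (ii) in the larger box, $4R^2/w^\kappa\leq2w+3w^{1+\eta}$.
\end{proof}

Next we show that heavy points are within reach of every long geodesic.

\begin{lemma}\label{l:reach}
Assume {\rm(P$_\kappa$)} and put $a=\alpha-(1+\kappa)/2$. Let $D\geq1$ and $\eta>0$. W.o.p.\ as $m\to\infty$, all $p,q\in B(m^D)$ with $s_q-s_p\geq m^{a+\eta}$ satisfy
\[
T^{m^{1+\eta}}(p,q)>T^m(p,q)+m .
\]
\end{lemma}

\begin{proof}
Note that $a>\kappa$. Put $\tau=m^\kappa$, $y=\sqrt{m\tau}$ and $H=m^{1+\eta/(2\alpha)}$. Work on the event that Lemma \ref{l:unif} holds at level $m$, with error $H$, in all the polynomially large boxes that occur below.

Consider a geodesic of $\Pi^m$ from $p$ to $q$, and a time $s$ at distance at least $\tau/2$ from both ends. Let $p_1,p_2$ be its points at times $s\mp\tau/2$. Let $u$ be a point at time $s$ within distance $y$ of the midpoint of $p_1$ and $p_2$. By Lemma \ref{l:unif}(ii), a detour from $p_1$ to $p_2$ through $u$ costs at most $3H+4y^2/\tau\leq4H$. Thus
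\begin{equation}\label{e:detour}
T^m(p,u)+T^m(u,q)\geq T^m(p,q)-4H .
\end{equation}

First fix lattice points $p',q'$ with $s_{q'}-s_{p'}\geq\frac12m^{a+\eta}$. The set of $u$ satisfying \eqref{e:detour} for this pair is determined by $\Pi^m$. Its area is at least $2y(\frac12m^{a+\eta}-\tau)\geq\frac12m^{\alpha+\eta}$. The points with weights in $[20H,40H]$ are independent of $\Pi^m$ and have intensity at least $cm^{-\alpha-\eta/2}$. So w.o.p.\ the set contains one of them, and
\[
T^{m^{1+\eta}}(p',q')\geq T^m(p',q')+16H .
\]
By a union bound, this holds w.o.p.\ for all such lattice pairs in any polynomially large box.

For general $p,q$, apply \eqref{e:detour} twice at integer times. This gives lattice points $p',q'$, within time $\tau$ of $p$ and $q$ respectively, such that
\[
T^m(p,p')+T^m(p',q')+T^m(q',q)\geq T^m(p,q)-8H .
\]
The lemma follows from the last two displays.
\end{proof}

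\section{Increments of the Passage Time}\label{s:incr}

In this section we assume (P$_\kappa$) and work entirely in $\Pi^w$, dropping the superscript. Put
\[
\tau=w^\kappa,\qquad y=\sqrt{w\tau},\qquad \beta=\frac{(\kappa_*-\kappa)^2}{3\alpha},\qquad o=(0,0),\qquad G(x)=\tT(o,(\tau,x)).
\]

\begin{proposition}\label{p:incr}
For large $w$ and all $|x|\leq w^3$, we have $\E(G(x)-G(0))^2\leq w^{2-\beta}|x|/y$.
\end{proposition}

Fix $x$, and let $q_0=(\tau,0)$ and $q_1=(\tau,x)$. Write $g_i=g_{o,q_i}$, and define
\[
\Delta=T(o,q_1)-T(o,q_0),\qquad d(u)=T(u,q_1)-T(u,q_0).
\]
Then $g_1-g_0=\Delta-d$. By \eqref{e:quad}, $d$ is monotone in the space variable. Let $\ell_m(s)$ be the Lebesgue measure of the set
\[
\{d(u):\ s_u=s,\ g_0(u)\leq m,\ g_1(u)\leq m\}.
\]
This set lies in $[\Delta-m,\Delta+m]$, so $\ell_m(s)\leq2m$. Put $\Lambda_x(m)=\E\int_0^\tau\ell_m(s)\,ds$, which is nondecreasing in $m$.

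\subsection{Integration by parts}

\begin{lemma}\label{l:ibp}
We have
\[
\E(G(x)-G(0))^2\leq2|x|\sup_{|x'|\leq|x|}\int_1^wm\,\Lambda_{x'}(m)\,\nu(dm).
\]
\end{lemma}

\begin{proof}
The function $G$ is locally a maximum of finitely many quadratics, and the law of $G(x)$ does not depend on $x$. Hence
\[
\E(G(x)-G(0))^2=-2\int_0^x\E[G(0)G'(x')]\,dx' ,
\]
and it suffices to bound $\E[G(0)G'(x)]$.

By a shear, $G(x)$ is the value of $G(0)$ after each point $z$ has been moved by $-xs_z/\tau$. So almost surely
\[
G'(x)=-\sum_{z\in\Pi^w}\frac{s_z}{\tau}\,\partial_zG(x),
\]
where $\partial_z$ is the derivative in the spatial position of $z$.

We check integrability. The term $|\partial_zG(x)|$ is twice the change of slope of the geodesic at $z$, and it vanishes if $z$ is not collected. Let $X$ be the variable $X_\tau^w$ in the sheared frame. The geodesic has at most $2X$ points and energy at most $2X$, and it lies in a tube of half-width $\sqrt{\tau X}$. So $\sum_z|\partial_zG(x)|\leq CX^{3/2}\delta_*^{-1/2}$, where $\delta_*$ is the least spacing among $0$, $\tau$ and the times of the points in this tube. For a tube of fixed half-width $R$ we have $\P(\delta_*\leq\delta)\leq C_\tau(1+R)^2\delta$. Both $X$ and $G(0)$ have exponential tails. By H\"older's inequality, $\E[G(0)\sum_z|\partial_zG(x)|]$ is bounded uniformly in $x$. This justifies the uses of Fubini's theorem above and below.

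Insert a point of weight $m$ at $u$, and put $A=m-g_0(u)$ and $B=m-g_1(u)$. This raises $G(0)$ by $A^+$ and $G(x)$ by $B^+$. For almost every $s$, the functions $A^+$ and $B^+$ of $x_u$ at time $s_u=s$ are Lipschitz with compact support. Mecke's formula gives
\[
\E[G(0)G'(x)]=-\int_1^w\nu(dm)\int_0^\tau\frac s\tau\,\E\int_\R\big(G(0)+A^+\big)\,\partial B^+\,dx_u\,ds ,
\]
where $\partial$ is the derivative in $x_u$. The term with $G(0)$ integrates to zero.

Put $U=A-B=\Delta-d$ and $M=\min(A,B)^+$. Considering separately $U>0$ and $U\leq0$, one checks that almost everywhere
\[
A^+\,\partial B^+=\partial\big(\tfrac12M^2+MU^+\big)-M\,\partial U .
\]
Since $d$ is monotone and $M\leq m$, it follows that
\[
\Big|\int_\R A^+\,\partial B^+\,dx_u\Big|=\int_\R M\,|\partial d|\,dx_u\leq m\,\ell_m(s).\qedhere
\]
\end{proof}

\subsection{Two geodesics branch only once}

Let $\delta_1=(\kappa_*-\kappa)/\alpha\in(0,1)$, and let $a$ be as in Lemma \ref{l:reach}.

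\begin{lemma}\label{l:branch}
Let $\eta>0$ be small. For $|x|\leq w^3$ and $w^\eta\leq m\leq w^{1-\delta_1}$, we have $\Lambda_x(m)\leq Cm^{1+a+\eta}$.
\end{lemma}

\begin{proof}
Put $t_*=m^{a+\eta}$, and call a point of $\Pi^w$ an \emph{anchor} if its weight exceeds $m$. We may assume that the conclusions of Lemma \ref{l:unif} at level $w$ and of Lemma \ref{l:reach} at level $m$ hold. The complementary event contributes a negligible amount, as $\ell_m\leq2m$. Since $m^{1+\eta}\leq w$, every geodesic considered below collects an anchor in each time interval of length $t_*$. Moreover, every point with $g_i\leq m$ lies in the tube of half-width $yw^\eta$ around the chord from $o$ to $q_i$.

Call a time \emph{bad} if it is within $t_*$ of $0$, of $\tau$, or of a point in one of these two tubes with weight above $w/2$. The expected number of such points is at most $Cw^{\eta-\alpha}\tau y\leq1$, because $\kappa<(2\alpha-1)/3$. So bad times contribute at most $Cmt_*$ to $\Lambda_x(m)$.

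\medskip
\noindent{\bf Step 1: charging to pairs of anchors.}
Let $s$ be a time that is not bad. Let $u$ be a point at time $s$ with $g_0(u),g_1(u)\leq m$, and put $b=d(u)$. We may discard the countably many values $b$ that $d$ takes at points of $\Pi$.

Let $z$ be the last anchor on a geodesic from $o$ to $u$. Let $z_i$ be the first anchor on a geodesic from $u$ to $q_i$. All three are within time $t_*$ of $s$. Going from $u$ through $z_0$ is optimal for $q_0$ and possible for $q_1$, so $d(z_0)\leq b$. Likewise $b\leq d(z_1)$. We treat the case $b<d(z)$. The other case is the same with $q_0$ and $q_1$ exchanged.

The geodesic from $z$ to $z_0$, ends included, contains two consecutive anchors $e,e'$ with $d(e')<b<d(e)$. For $i=0,1$ put
\[
r_i=T(e,q_i)-T(e,e')-\omega_{e'}-T(e',q_i)\geq0,\qquad\text{so that }r_1-r_0=d(e)-d(e').
\]
Join $o,z,z_0,q_0$ by geodesics. The resulting path is at least as good as the best path through $u$, and it passes through $e$ and $e'$. Hence $g_0(e)+r_0\leq m$ and $g_0(e')\leq m$. Since $s$ is not bad, $\omega_e$ and $\omega_{e'}$ are at most $w/2$. Furthermore
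\[
g_1(e)=g_0(e)+\Delta-d(e)\leq m+\Delta-b\leq2m .
\]

Let $\mathcal E$ be the set of all pairs $(e,e')$ of anchors of weight at most $w/2$ such that
\begin{enumerate}
\item[(a)] the geodesic from $e$ to $e'$ collects no anchor;
\item[(b)] $g_0(e)\leq2m$, $g_1(e)\leq2m$ and $r_0\leq m$.
\end{enumerate}
We have charged $(s,b)$ to a pair in $\mathcal E$ with $|s-s_e|\leq t_*$ and $b\in(d(e'),d(e))\cap[\Delta-m,\Delta+m]$. The measure of the set of $(s,b)$ charged to a given pair is therefore at most
\[
2t_*\min\{(r_1-r_0)^+,2m\}\leq2t_*\int_0^{3m}\mathbf 1\{r_0<h<r_1\}\,dh .
\]
It remains to show that for each $h\in(0,3m)$,
\begin{equation}\label{e:once}
\E\,\#\{(e,e')\in\mathcal E:\ r_0<h<r_1\}\leq C .
\end{equation}

\noindent{\bf Step 2: raising two weights.}
Given a pair counted in \eqref{e:once}, raise $\omega_e$ by $6m$ and $\omega_{e'}$ by $h$. The new weights are still at most $w$. A path that misses $e$ gains less than $3m$. The best path through $e$ was within $2m$ of optimal and gains at least $6m$. So the new geodesics from $o$ to $q_0$ and to $q_1$ both collect $e$.

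Since $h>r_0$, the geodesic to $q_0$ goes on to collect $e'$, and by (a) this is its next anchor. Since $h<r_1$, the geodesic to $q_1$ does not collect $e'$. By uniqueness, two geodesics from $o$ coincide up to their last common anchor. Thus in the new environment $e$ is the last common anchor of the two geodesics, and $e'$ is the next anchor on the geodesic to $q_0$.

An environment has at most one such pair. Mecke's formula and \eqref{e:ratio} now give \eqref{e:once}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:incr}]
Put $m_1=w^{1-\delta_1}$, and split the integral in Lemma \ref{l:ibp} at $w^\eta$ and $m_1$. Use monotonicity of $\Lambda_x$ in the first range, Lemma \ref{l:branch} in the second, and $\Lambda_x(m)\leq2m\tau$ in the third. Since $2+a-\alpha=(3-\kappa)/2>0$, for small $\eta$ we get
\[
\int_1^wm\,\Lambda_x(m)\,\nu(dm)\leq Cm_1^{(3-\kappa)/2+\eta}+C\tau m_1^{2-\alpha}.
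\]
As $\kappa_*\leq3$,
\[
y\,m_1^{(3-\kappa)/2}=w^{2-\delta_1(3-\kappa)/2}\leq w^{2-(\kappa_*-\kappa)^2/(2\alpha)} .
\]
As $\kappa_*\leq(2\alpha-1)/3$,
\[
y\,\tau m_1^{2-\alpha}=w^{2+(3\kappa+1)/2-\alpha+\delta_1(\alpha-2)}\leq w^{2-(\kappa_*-\kappa)/2}.
\]
Both exponents are strictly less than $2-\beta$, so the proposition follows by taking $\eta$ small.
\end{proof}

\section{Improving the Exponent}\label{s:improve}

\begin{proposition}\label{p:improve}
If {\rm(P$_\kappa$)} holds, then so does {\rm(P$_{\kappa+\delta}$)}, where $\delta=\beta/13$.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{s:incr}. By shear invariance and time reversal, Proposition \ref{p:incr} applies to a spatial displacement of either end of any pair of duration $\tau$. Put
\[
c_w'=\E T_\tau/\tau\in[0,\mu],\qquad h=w^{1-2\delta},\qquad Y=yw^{2\delta},\qquad Y_0=\lceil yw^{-\delta}\rceil .
\]
Fix a small $\eta>0$. By (P$_\kappa$) and Lemma \ref{l:apriori}, $|c_w-c_w'|\tau\leq w^{1+\eta}$ for large $w$.

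\medskip
\noindent{\bf Step 1: the variance.}
Let $x=3yw^\delta$ and $T_\tau'=T((0,x),(\tau,x))$. Moving one end at a time gives $\E(T_\tau-T_\tau')^2\leq12w^{2-\beta+\delta}$. By Lemma \ref{l:unif}(iii), w.o.p.\ the two geodesics stay in disjoint tubes of half-width $yw^\delta$. The passage times restricted to these tubes are independent and identically distributed. By Lemma \ref{l:apriori}, they differ from $T_\tau$ and $T_\tau'$ by $o(1)$ in $L^2$. Hence
\begin{equation}\label{e:var}
\operatorname{Var}T_\tau\leq Cw^{2-\beta+\delta}.
\end{equation}

\noindent{\bf Step 2: the maximum over endpoints.}
Write $F(i,j)=\tT((0,i),(\tau,j))$ for integers $i,j$. Fix $i_0,j_0$, and let $i\in[i_0,i_0+Y_0]$ and $j\in[j_0-Y_0,j_0]$. By \eqref{e:quad},
\[
F(i,j)\leq F(i_0,j)+F(i,j_0)-F(i_0,j_0)+2Y_0^2/\tau ,
\]
and the last term is at most $4h$.

Decompose an increment into at most one dyadic increment of each length, and use Proposition \ref{p:incr}. This gives
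\[
\E\max_j\big(F(i_0,j)-F(i_0,j_0)\big)^2\leq Cw^{2-\beta}\,\frac{Y_0}{y}\,\log^2w\leq w^{2-\beta},
\]
and the same bound holds in the variable $i$. By \eqref{e:var} and Chebyshev's inequality, the maximum of $F$ over this square of pairs exceeds $c_w'\tau+7h$ with probability at most $Cw^{5\delta-\beta}$. We can cover $[-2Y,2Y]^2$ by $Cw^{6\delta}$ such squares. So $F\leq c'_w\tau+7h$ on all of them, except with probability $Cw^{-2\delta}$.

Let $\tau_0=\tau-2$. Call a time slab of duration $\tau_0$ \emph{bad} if $\tT(p,q)>c_w'\tau_0+8h$ for some $p,q$ on its two sides with $|x_p|,|x_q|\leq Y$. Extend the chord from $p$ to $q$ by one time unit at each end, and round the new positions to integers. This lowers $\tT$ by at most $2$. So a slab is bad with probability at most $Cw^{-2\delta}$, and disjoint slabs are independent.

\medskip
\noindent{\bf Step 3: concatenation.}
Let $t\leq w^{\kappa+\delta}$. We work on the event of Lemma \ref{l:unif}.

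For the lower bound, cut $[0,t]$ into at most $w^\delta$ intervals of length $\tau$ and a remainder, and concatenate geodesics between points of the time axis. By \eqref{e:var}, the full intervals independently contribute at least $c_w'\tau-h$, except with probability $Cw^{-2\delta}$ each. W.o.p.\ there are at most $w^\eta$ exceptions. We bound the exceptions and the remainder by Lemma \ref{l:unif}(ii). Since $w^\delta h\leq w$, this gives $T_t\geq c_w't-Cw^{1+2\eta}$.

For the upper bound, cut $[0,t]$ into at most $2w^\delta$ slabs of duration $\tau_0$ and a remainder. Let $u_i$ be the points of the geodesic at the dividing times. Then
\[
T_t=\sum_i\tT(u_i,u_{i+1})-\sum_iQ(u_i,u_{i+1}).
\]
Compare this with the concatenation along the time axis, using Lemma \ref{l:unif}(ii). We get $\sum_iQ(u_i,u_{i+1})\leq Cw^{1+\delta+\eta}$. Hence $|x_{u_i}|\leq C(tw^{1+\delta+\eta})^{1/2}\leq Y$ for all $i$. W.o.p.\ at most $w^\eta$ slabs are bad. We bound these and the remainder by Lemma \ref{l:unif}(ii), and obtain $T_t\leq c_w't+Cw^{1+2\eta}$.

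Since $\eta$ is arbitrary, (P$_{\kappa+\delta}$) holds with the constants $c_w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
Starting from $\kappa=1$, the iterates of $\kappa\mapsto\kappa+(\kappa_*-\kappa)^2/(39\alpha)$ increase to $\kappa_*$. So (P$_\kappa$) holds for all $\kappa<\kappa_*$. By Lemma \ref{l:unif}, it suffices to show that we may take $c_w=\mu$ when $\kappa>1$. The statement for $\kappa\leq1$ follows from the statement for $\kappa$ slightly larger than $1$.

Let $t=w^\kappa$ and let $\eta$ be small. The geodesic for $T_t^{2w}$ stays w.o.p.\ in a tube of area $Cw^{(3\kappa+1)/2+\eta}=o(w^\alpha)$. With probability tending to one, this tube contains no point heavier than $w$, and then $T^{2w}_t=T_t^w$. Therefore
\begin{equation}\label{e:cauchy}
|c_{2w}-c_w|\leq Cw^{1+\eta-\kappa}.
\end{equation}

Also $c_w=\E T_t^w/t+o(1)$. We have $\E T^w_t\leq\mu t$. By superadditivity and monotone convergence, $\liminf_w\E T_t^w/t\geq\E T_s/s$ for every fixed $s$. Thus $c_w\to\mu$. Summing \eqref{e:cauchy} along $2^jw$ gives $|c_w-\mu|w^\kappa\leq Cw^{1+\eta}$, as required.
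\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heavy}]
For $\alpha<5$, the exponent $a=\alpha-(1+\kappa)/2$ tends to $\kappa_*=1/\chi$ as $\kappa\uparrow\kappa_*$. Apply Lemma \ref{l:reach} with $a+\eta<1/\chi'$.
\end{proof}

\section{Modifications for the Lattice Case}\label{s:lattice}

The lattice has no shear invariance, so \S\S\ref{s:conseq}--\ref{s:improve} do not apply. We replace Theorem \ref{t:heavy} by a cruder estimate. It is needed only for pairs of points on the defect.

In this section $2<\alpha<5/2$, and we reset
\[
\chi=\frac1{\alpha-1},\qquad\theta_0=4-2\alpha\chi=\frac{2\alpha-4}{\alpha-1}<\chi .
\]
Let $L(p,q)$ be the largest weight of an up-right path from $p$ to $q$, ends excluded. The convention about the ends does not affect time constants. Let $L^m(p,q)$ be the same maximum over the paths whose interior weights are all at most $m$.

We use two published results.
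\begin{itemize}
\item (Martin \cite{M}.) If $\int_0^\infty\nu(\omega,\infty)^{1/2}d\omega<\infty$, as is the case here, then the shape function $\varphi(x,y)=\lim_n\E L(0,(\lfloor nx\rfloor,\lfloor ny\rfloor))/n$ is finite and continuous on the closed quadrant. Its value $\varphi(1,0)$ is the mean $\bar\omega$ of $\nu$. By superadditivity, the expected passage time across an $i\times j$ rectangle, ends included, is at most $\varphi(i,j)+\bar\omega$.
\item (Boucheron, Lugosi and Massart \cite{BLM}.) Let $Z$ be a maximum of sums of independent variables with values in $[0,m]$. Then $Z/m$ is self-bounding, and for $x>0$,
\[
\P(|Z-\E Z|\geq x)\leq2\exp\Big(-\frac{x^2}{2m(\E Z+x)}\Big).
\]
\end{itemize}

\begin{lemma}\label{l:latheavy}
Let $0<\chi'<\chi$ and $D\geq1$. W.o.p.\ as $m\to\infty$, all diagonal vertices $p=(i,i)$ and $q=(j,j)$ in $B(m^D)$ with $j-i\geq m^{1/\chi'}$ satisfy $L(p,q)>L^m(p,q)+m$.
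\end{lemma}

\begin{proof}
By a union bound it suffices to treat one pair. Put $n=j-i$. Generate $\omega$ in two stages. First take i.i.d.\ weights $\omega'$ of law $\nu$ conditioned on $[1,m]$. Then, independently at each vertex and with probability $\nu(m,\infty)$, replace the weight by a sample of $\nu$ conditioned on $(m,\infty)$. Let $L'$ be the passage time for $\omega'$. Then $\omega\geq\omega'$ and $L^m\leq L'$.

Choose $c_0>0$ with $\E\max(\omega_1,\omega_2)>\bar\omega+5c_0$, for independent $\omega_1,\omega_2$ of law $\nu$. Consider the path that visits every diagonal vertex and takes the better side of each unit square. It shows that w.o.p.\ $L'(p,q)\geq2n(\bar\omega+2c_0)$.

Choose $\epsilon_0\in(0,\frac12)$ with $\varphi(1,\epsilon_0)\leq\bar\omega+c_0/2$. Choose $\eta>0$ with $(1+\eta)(\alpha-1)<1/\chi'$, and put $\ell=\lceil m^{1+\eta}\rceil$. Call a path of $\ell$ steps \emph{straight} if it makes fewer than $\epsilon_0\ell$ steps in one of the two directions. By the two quoted results, w.o.p.\ every path of at most $\ell$ steps in $[i,j]^2$ has $\omega'$-weight at most $C_0\ell$, and every straight one has $\omega'$-weight at most $(\bar\omega+c_0)\ell$.

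Cut the $\omega'$-geodesic into pieces of $\ell$ steps and a remainder. By the bounds above, at least $cn/\ell$ of the pieces are not straight. The rectangles spanned by these pieces meet only at corners, so together they contain at least $cn\ell$ vertices. The geodesic can be rerouted through any one of these vertices at a loss of at most $C_0\ell$.

This set of vertices is determined by $\omega'$. Given $\omega'$, the number of its vertices with $\omega$-weight above $(C_0+1)\ell$ is binomial, with mean at least $cn\ell^{1-\alpha}\geq m^c$. So w.o.p.\ there is such a vertex other than $p$ and $q$. Rerouting through it gives $L(p,q)>L'(p,q)+m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Fix $\theta\in(\theta_0,\chi)$ and $\epsilon=\theta-\theta_0$. Choose $\eta,\theta_1,\chi',\eta'$ as in \S\ref{s:remove}. Give the vertex $(x,y)$ the time $(x+y)/2$. Let $N(I)$ be the largest sum of the $\sigma_i$ along a perturbed geodesic between two diagonal vertices with times in $I$, ends included. It is subadditive, it increases by steps of size at most $1$, and disjoint intervals use disjoint squares. So Lemma \ref{l:tail} holds. Assume (I$_r$) for $t^{\eta'}\leq r\leq t/2$. Then \eqref{e:Nbound} holds as before.

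The proof of Proposition \ref{p:remove} used Theorem \ref{t:heavy} only for pairs of points on the defect. It therefore applies with Lemma \ref{l:latheavy} in its place, and with Mecke's formula replaced by a sum over the vertices $z^\pm$. For $p,q\in[0,t]^2$ and a diagonal vertex $v$ between them, it gives
\[
\P(v\text{ is on the perturbed geodesic from }p\text{ to }q)\leq C\,\P(g_{p,q}(v)\leq t^\eta)+Ct^{-20}.
\]

If $g_{p,q}(v)\leq b$ with $b\geq1$, then raising $\omega_v$ by $2b$ puts $v$ on the unperturbed geodesic. We have $f(\omega)\leq Cb^{\alpha+1}f(\omega+2b)$, and a geodesic has at most $2t+1$ vertices. So in place of Lemma \ref{l:area} we get
\[
\sum_{v\in\Z^2}\P(g_{p,q}(v)\leq b)\leq Cb^{\alpha+1}t .
\]

We now follow Proposition \ref{p:induct}, with $m=t^{\chi-2\eta}$ and $r=t^{1-\eta}$. The geodesics stay in $[0,t]^2$, so Lemma \ref{l:wander} is not needed. Let $\mathcal S$ count the interior diagonal vertices on the perturbed geodesics between pairs of vertices of $[0,t]^2$ that have weight greater than $m$. As in \eqref{e:split}, w.o.p.\
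\[
N[0,t]\leq2r^\theta\log^3t+\mathcal S+2 .
\]

The geodesic from $p$ to $q$ does not depend on $\omega_p$ and $\omega_q$. There are at most $Ct^2$ values of $q-p$. For each value of $q-p$ and of $v-p$, there are at most $t+1$ choices of the diagonal vertex $v$. By translation invariance,
\[
\E\mathcal S\leq Cm^{-2\alpha}\cdot t^2\cdot t\cdot t^{1+(\alpha+1)\eta}+o(1)=Ct^{\theta_0+(5\alpha+1)\eta}+o(1)=o(t^\theta).
\]

So (I$_t$) holds, provided that $t$ exceeds some $t_0$ which does not depend on the law of the $\sigma_i$. For $1\leq t\leq t_0$ we have $\E N[0,t]\leq\lambda(t_0+1)$, so (I$_t$) holds when $\lambda\leq\lambda_0=1/(2t_0+2)$. By induction and Lemma \ref{l:tail}, $\E[L_n^\lambda-L_n]\leq Cn^\theta$. Since $\theta<1$, the theorem follows.
\end{proof}

\noindent{\bf Remark.}
Proposition \ref{p:induct} is a finite size criterion, and so it also says something about the critical point of Theorem \ref{t:line}. Suppose that at some $\lambda$ we have $\E N[0,t]=O(t^{\theta'})$ with $\theta'<\chi$. Take $\theta\in(\max(\theta',1-\xi),\chi)$. Then $\P(N[0,r]>r^\theta)\leq\frac14$ for all large $r$.

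For large $t_1$, raising $\lambda$ by $1/(4t_1)$ changes the environment on $[0,t_1]$ with probability at most $\frac14$. So (I$_r$) still holds for $t_1^{\eta'}\leq r\leq t_1$, and then for all larger $r$. Thus $\lambda<\lambda_c(0)$. It follows that at $\lambda=\lambda_c(0)$,
\[
\limsup_{t\to\infty}\frac{\log\E N[0,t]}{\log t}\geq\chi .
\]
Critical geodesics therefore visit the defect polynomially more often than the first order prediction $t^{1-\xi}$. We do not know the exact exponent.

\end{document}
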